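\documentclass[10pt]{article}
\usepackage[a4paper,centering,vscale=0.75,hscale=0.7]{geometry}
\usepackage{mathtools,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\E}{\mathop{{}\mathbb{E}}\nolimits}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\eps}{\varepsilon}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiterX\ip[2]{\langle}{\rangle}{#1,#2}
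\numberwithin{equation}{section}

\title{A non-local maximum principle for stochastic Volterra\\
  and evolution equations with jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We prove a global maximum principle of Pontryagin--Peng type for
  stochastic Volterra equations with jumps in Hilbert spaces. Controls
  are predictable, take values in an arbitrary set, and enter all
  coefficients. The optimality condition contains a non-local term,
  and a scalar example shows that the classical condition, which has a
  quadratic term in its place, is false in general. The kernel of the
  Wiener term need only be square integrable, so that fractional
  kernels of every Hurst index are allowed. The proof regards a spike
  variation as a random perturbation of the initial datum, expands the
  cost along directions of higher integrability, and sums over all the
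  spikes of a partition by means of a square function estimate.
\end{abstract}

\section{Introduction}
This paper gives a necessary condition for optimality in the problem
of minimizing
\begin{equation}
  \label{eq:cost}
  J(u) := \E\biggl( \int_0^T \ell(s,X(s),u(s))\,ds + \varphi(X(T)) \biggr)
\end{equation}
over predictable controls $u$ with values in an arbitrary set $U$. The
state $X$ takes values in a Hilbert space and solves
\begin{equation}
  \label{eq:state}
  \begin{split}
    X(t) = x_0(t) &+ \int_0^t f(t,s,X(s),u(s))\,ds
    + \int_0^t B(t,s,X(s),u(s))\,dW(s)\\
    &+ \int_{(0,t)\times Z} G(t,s,z,X(s),u(s))\,\bar\mu(ds,dz),
  \end{split}
\end{equation}
with $W$ a cylindrical Wiener process and $\bar\mu$ a compensated
Poisson measure of intensity $ds\,m(dz)$. Coefficients that do not
depend on $t$ give ordinary jump-diffusions, and coefficients
containing a semigroup $S(t-s)$ give mild solutions to SPDEs with
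jumps. In these two cases $X$ is the left-limit process of the usual
c\`adl\`ag solution. A factor $(t-s)^{\mathsf H-1/2}$, with
$0<\mathsf H<1/2$, gives the Volterra equations used in rough
volatility models. The hypotheses are listed in \S\ref{ssec:vol} and
\S\ref{sec:WP}.

Our main result, Theorem~\ref{thm:main}, states that an optimal
control $u$ satisfies, for every $v\in U$,
\begin{equation}
  \label{eq:MP0}
  \cH(s,X(s),v) - \cH(s,X(s),u(s)) + \tfrac12 \cQ^v(s) + \cN^v(s) \geq 0
  \qquad \P\otimes ds\text{-a.e.}
\end{equation}
The Hamiltonian $\cH$ and the second-order term $\cQ^v$ are the
counterparts of those found by Peng \cite{Peng} for diffusions. The
term $\cN^v$ is non-local. It accounts for the whole non-linear effect
on the cost of altering the size of one jump.

This goes beyond earlier work in two directions.

(a) \emph{Controlled jumps.} For finite-dimensional jump-diffusions
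the classical condition, due to Tang and Li \cite{TL}, is
\begin{equation}
  \label{eq:TL}
  \delta\cH + \tfrac12 \operatorname{Tr}(\delta B^* P\,\delta B)
  + \tfrac12 \int_Z \ip[\big]{(P+\Pi(z))\delta G(z)}{\delta G(z)}\,m(dz)
  \geq 0.
\end{equation}
Here $\delta$ denotes the increment obtained by replacing $u(s)$ with
$v$, $P$ is the second-order adjoint process, and $\Pi$ is its
integrand with respect to $\bar\mu$. Song, Tang and Wu \cite{STW}
observed that a moment estimate used to derive \eqref{eq:TL} fails.
They proved a maximum principle for a different problem, in which
controls are progressive and can be varied without being changed at
the jump times. Such variations are not predictable. To our knowledge,
the original problem had remained open even for scalar equations.
Theorem~\ref{thm:main} solves it in the absence of state constraints.
Example~\ref{ex:TL} shows that \eqref{eq:TL} itself, and not only its
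derivation, has to be changed.

(b) \emph{Singular kernels.} For Volterra equations with Wiener noise,
the case of convex $U$ is treated by Yong \cite{Yong}, and the case of
general $U$ and regular kernels by Wang \cite{Wang} and by Wang and
Yong \cite{WY}. The strongest result that we know for singular kernels
is due to Hamaguchi \cite{Ham}. It requires a Markovian lift and, for
the fractional kernel in the Wiener term, that $\mathsf H>1/3$. The
second variation of the state, on which such arguments rest, also
imposes the restriction $\mathsf H>1/4$ in the work of Gasteratos and
Pannier \cite{GP} on uncontrolled equations. We only require the
kernel of the drift to be integrable and that of the Wiener term to be
square integrable, which are the usual conditions for well-posedness.
Every $\mathsf H>0$ is therefore allowed. No lift, product structure,
or regularity in $t$ is needed.

The starting point is an idea of Marinelli and Scarpa \cite{MS}. To
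differentiate a solution with respect to a random initial datum, they
compare the perturbed solution directly with its linearization, and
they admit only directions that are more integrable than the norm in
which the error is measured. Markov's inequality and uniform
integrability then make the error small uniformly in the direction.
We apply this to spike variations, since changing the control on an
interval of length $\eps$ amounts to adding a random curve $h$ to
$x_0$. Their argument gives a second-order expansion of the cost along
directions $h\in L^4$.

The expansion cannot be applied to one spike at a time, because
$\norm{h}^2_{L^4}$ is in general not $O(\eps)$. It is of order
$\eps^{1/2}$ if the jumps are controlled, and of order
$\eps^{2\mathsf H+1/2}$ for a Wiener term with $\mathsf H<1/4$. The new
step is to consider all the spikes $h_j$ of a partition of $[0,T]$
together. The square function $(\sum_j\norm{h_j}^2)^{1/2}$ is bounded
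in $L^4$, and the solution map is Lipschitz continuous for this norm.
This lets us compute the limit of the sum of the cost increments.

Some further ingredients are borrowed. Exact formulas for cost
increments in terms of the Hamiltonian are well known (see, e.g.,
\cite{MY}). Defining the second-order term through the linearized
equation, without a backward equation, follows the work \cite{DM,FHT}
on evolution equations with Wiener noise; see \cite{LZ} for another
approach. The separation of large jumps from small increments in
\S\ref{sec:sum} is modelled on limit theorems for realized variations
\cite{Jacod}. Non-local optimality conditions are familiar from
dynamic programming and from the control of jump intensities
\cite{DE}. We do not treat state constraints, the kernel of the jump
term is required to be in $L^4$, and our smoothness assumptions
exclude the superposition operators considered in \cite{FHT}.

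In \S\ref{sec:prel} we collect estimates for Volterra integrals, and
in \S\ref{sec:WP} we solve \eqref{eq:state}. The state and the cost
are differentiated with respect to the initial datum in
\S\ref{sec:diff}. The limit theorem for sums over a partition is in
\S\ref{sec:sum}, and the maximum principle and the counterexample are
in \S\ref{sec:MP}.

\section{Preliminaries}
\label{sec:prel}
\subsection{Notation}
We work on a probability space $(\Omega,\cF,\P)$ with a filtration
$(\cF_t)_{t\in[0,T]}$ satisfying the usual conditions. The predictable
$\sigma$-algebra is $\cP$, and $\cB$ is the Borel $\sigma$-algebra of
$[0,T]$. The spaces $H$ and $K$ are real separable Hilbert spaces, and
$\cL^2(K,H)$ is the space of Hilbert--Schmidt operators. The norms of
all Hilbert spaces, and of multilinear maps between them, are denoted
by $\norm{\cdot}$.

The process $W$ is a cylindrical $(\cF_t)$-Wiener process on $K$, with
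coordinates $W^l$ in a fixed orthonormal basis $(e_l)$. The measure
$m$ is $\sigma$-finite on a standard Borel space $(Z,\mathscr Z)$,
$\mu$ is an $(\cF_t)$-Poisson measure on $(0,T]\times Z$ with
intensity $ds\,m(dz)$, and $\bar\mu:=\mu-ds\,m(dz)$. The filtration
may be larger than the one generated by $W$ and $\mu$. Splitting $Z$
into sets of finite measure, we write
$\mu=\sum_i\delta_{(\tau_i,z_i)}$, where each $\tau_i$ is a stopping
time with values in $(0,T]\cup\{\infty\}$ and $z_i$ is
$\cF_{\tau_i}$-measurable. Terms with $\tau_i=\infty$ are understood
to be zero.

The dyadic intervals of generation $n$ are
$I^n_j:=((j-1)\eps_n,j\eps_n]$, with $\eps_n:=2^{-n}T$ and
$1\leq j\leq 2^n$. The symbol $\lesssim$ denotes inequality up to a
constant, which never depends on $n$.

\subsection{Estimates for Volterra integrals}
\label{ssec:vol}
Fix non-negative measurable functions
\[
  k_0\in L^1(0,T), \qquad k_1\in L^2(0,T), \qquad k_2\in L^4(0,T),
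  \qquad g\in L^2(m)\cap L^4(m).
\]
Let $E$ be a separable Hilbert space. An $E$-valued \emph{integrand}
is a triple $\Phi=(\alpha,\beta,\gamma)$ of random maps
$\alpha(t,s)\in E$, $\beta(t,s)\in\cL^2(K,E)$, $\gamma(t,s,z)\in E$
that vanish for $s\geq t$ and are
$\cB\otimes\cP\otimes\mathscr Z$-measurable in $(t,(\omega,s),z)$. We set
\[
  \cI\Phi(t) := \int_0^t\alpha(t,s)\,ds + \int_0^t\beta(t,s)\,dW(s)
  + \int_{(0,t)\times Z}\gamma(t,s,z)\,\bar\mu(ds,dz),
\]
always choosing a predictable version. In a product such as $1_I\Phi$,
the indicator acts on the variable $s$. We say that $\Phi$ is
\emph{dominated by} a non-negative process $a$ if, for $s<t$,
\[
  \norm{\alpha(t,s)}\leq k_0(t-s)a(s), \quad
  \norm{\beta(t,s)}\leq k_1(t-s)a(s), \quad
  \norm{\gamma(t,s,z)}\leq k_2(t-s)g(z)a(s).
\]
For $p\in\{2,4\}$ and fixed $t$, the Burkholder inequality and its
analogue for Poisson integrals (see \cite{MR}, or \cite[\S2.3]{MS}
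with $A=0$) give
\begin{equation}
  \label{eq:BDG}
  \begin{split}
    \E\norm{\cI(0,\beta,\gamma)(t)}^p
    &\lesssim \E\Bigl(\int\norm{\beta(t,s)}^2\,ds\Bigr)^{p/2}
    + \E\Bigl(\iint\norm{\gamma(t,s,z)}^2\,dm\,ds\Bigr)^{p/2}\\
    &\quad + \E\iint\norm{\gamma(t,s,z)}^p\,dm\,ds.
  \end{split}
\end{equation}
The constant does not depend on $E$, which embeds isometrically in
$\ell^2$. By Jensen's inequality there is thus a constant $c\geq1$,
independent of $E$, such that the integrable function
$k:=c(1+k_0+k_1^2+k_2^4)$ satisfies
\begin{equation}
  \label{eq:dom}
  \E\norm{\cI\Phi(t)}^p \leq \int_0^t k(t-s)\E a(s)^p\,ds,
  \qquad p\in\{2,4\},
\end{equation}
whenever $\Phi$ is dominated by $a$. Define
\[
  w(s) := \sum_{n\geq1}2^nk^{*n}(T-s), \qquad
  \lambda(dt) := w(t)\,dt + \delta_T(dt).
\]
Clearly $w\geq1$. If $b$ is so large that
$\int_0^Te^{-bt}k(t)\,dt\leq1/4$, then
$\int_0^Tk^{*n}\leq e^{bT}4^{-n}$, so $\lambda$ is a finite measure.
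Moreover,
\begin{equation}
  \label{eq:w}
  \int_{(s,T]}k(t-s)\,\lambda(dt)
  = \sum_{n\geq0}2^nk^{*(n+1)}(T-s) = \tfrac12w(s), \qquad s<T.
\end{equation}
We write $\norm{\cdot}_p$ for the norm of $L^p(\P\otimes\lambda)$, and
$\bL^p$ for the space of predictable $H$-valued processes for which it
is finite. Processes that agree $\P\otimes\lambda$-a.e.\ are
identified. This affects neither the integrals in \eqref{eq:state} nor
the cost. Integrating \eqref{eq:dom} and using \eqref{eq:w}, we obtain
the basic estimate
\begin{equation}
  \label{eq:contr}
  \norm{\cI\Phi}_p \leq 2^{-1/p}\norm{a}_p, \qquad p\in\{2,4\},
  \quad \text{if $\Phi$ is dominated by $a$.}
\end{equation}
For a finite or countable family $\mathbf h=(h_j)$ in $\bL^4$ we set
\[
  [\mathbf h] = [(h_j)_j] :=
  \norm[\Big]{\Bigl(\sum\nolimits_j\norm{h_j}^2\Bigr)^{1/2}}_4.
\]

Let $\bV$ be the space of $H$-valued pairs $(\beta,\gamma)$ for which
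the right-hand side of \eqref{eq:BDG}, with $p=4$, is
$\lambda$-integrable in $t$. Its norm is the fourth root of that
integral. The computation leading to \eqref{eq:contr} shows that
$(\beta,\gamma)\in\bV$ if $(0,\beta,\gamma)$ is dominated by a process
$a$ with $\norm{a}_4<\infty$. Fix an orthonormal basis $(\chi_i)$ of
$L^2(0,T)$. To $(\beta,\gamma)\in\bV$ we associate three families of
processes:
\begin{equation}
  \label{eq:fam}
  h^n_j := \cI\bigl(1_{I^n_j}(0,\beta,\gamma)\bigr), \qquad
  \beta_{il} := \int_0^T\beta(\cdot,s)e_l\,\chi_i(s)\,ds, \qquad
  \gamma_i := \gamma(\cdot,\tau_i,z_i).
\end{equation}
Note that $\beta(\cdot,s)e_l$ and $\gamma_i$ are predictable. Indeed,
if $\tau$ is a stopping time, any $\cF_\tau\otimes\cB$-measurable
process vanishing on $[0,\tau]$ is predictable.

\begin{lemma}
  \label{lm:sq}
  One has
  $[(h^n_j)_j]+[(\beta_{il})_{i,l}]+[(\gamma_i)_i]
  \lesssim\norm{(\beta,\gamma)}_{\bV}$.
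\end{lemma}
\begin{proof}
  For any integrand $\Phi$, the $H^{2^n}$-valued integrand
  $(1_{I^n_j}\Phi)_j$ has the same pointwise norms as $\Phi$ for
  $s>0$. The first bound thus follows from \eqref{eq:BDG}. The second
  follows from Parseval's identity
  $\sum_{i,l}\norm{\beta_{il}(t)}^2=\int\norm{\beta(t,s)}^2\,ds$. For
  the third, write
  \[
    \sum_i\norm{\gamma_i(t)}^2
    = \int\norm{\gamma(t,s,z)}^2\,\bar\mu(ds,dz)
    + \iint\norm{\gamma(t,s,z)}^2\,dm\,ds
  \]
  and apply the It\^o isometry to the first term.
\end{proof}

A pair $(\beta,\gamma)$ is called \emph{elementary} if there is $n_0$
such that, for $s$ in each dyadic interval $(s_0,s_1]$ of generation
$n_0$,
\begin{equation}
  \label{eq:elem}
  \beta(t,s) = \sum_{l=1}^L\ip{e_l}{\cdot}\,\eta_l(t), \qquad
  \gamma(t,s,z) = \sum_{l=1}^L1_{A_l}(z)\,\zeta_l(t).
\end{equation}
Here the sets $A_l$ are disjoint and of finite measure, and the
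$H$-valued processes $\eta_l$, $\zeta_l$ are bounded,
$\cF_{s_0}\otimes\cB$-measurable, and zero on $[0,s_1]$. All of them
may depend on the interval.

\begin{lemma}
  \label{lm:dense}
  Elementary pairs form a dense subspace of $\bV$.
\end{lemma}
\begin{proof}
  Passing to common refinements shows that they form a subspace.
  Consider the sets
  \[
    \{(t,\omega,s):\ t\in C,\ \omega\in\Gamma,\ s\in(s_0,s_1]\},
  \]
  with $(s_0,s_1]$ dyadic, $\Gamma\in\cF_{s_0}$, and
  $C\subseteq(s_1,T]$ Borel. They are stable under intersection,
  countably many of them cover $\{0<s<t\}$, and they generate the
  trace of $\cB\otimes\cP$ on that set. The same is true of their
  products with sets of finite $m$-measure, relative to
  $\{0<s<t\}\times Z$. Since the dominated convergence theorem holds
  for the norm of $\bV$, the monotone class theorem gives the claim.
\end{proof}

\section{Well-posedness}
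\label{sec:WP}
Let $U$ be a measurable space with a measurable function
$\abs{\cdot}:U\to[0,\infty)$. An \emph{admissible control} is a
predictable $U$-valued process $u$ with $\norm{\abs{u}}_4<\infty$.
This holds, for instance, if $\sup_s\E\abs{u(s)}^4<\infty$. We assume
the following from now on, with $D$ denoting differentiation in
$x\in H$.
\begin{itemize}
\item[(A0)] The initial datum $x_0$ belongs to $\bL^4$.
\item[(A1)] The random maps $f(t,s,x,v)\in H$,
  $B(t,s,x,v)\in\cL^2(K,H)$, $G(t,s,z,x,v)\in H$ and
  $\ell(s,x,v)\in\mathbb R$ are jointly measurable, the pair
  $(\omega,s)$ being endowed with $\cP$. The first three vanish for
  $s\geq t$. The real random map $\varphi(x)$ is $\cF_T$-measurable
  for each $x$. All five maps are twice Fr\'echet differentiable in
  $x$.
\item[(A2)] For $s<t$ and all values of the other variables,
  \[
    \norm{f}\leq k_0(t-s)\bigl(1+\norm{x}+\abs{v}\bigr), \qquad
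    \norm{Df}+\norm{D^2f}\leq k_0(t-s).
  \]
  The same bounds hold for $B$ with $k_1(t-s)$, and for $G$ with
  $k_2(t-s)g(z)$, in place of $k_0(t-s)$.
\item[(A3)] There is a constant $C_0$ such that, for $i=0,1,2$,
  \[
    \norm{D^i\ell}\leq C_0\bigl(1+\norm{x}+\abs{v}\bigr)^{2-i}, \qquad
    \norm{D^i\varphi}\leq C_0\bigl(1+\norm{x}\bigr)^{2-i}.
  \]
\end{itemize}
Let $F(X,u)$ be the integrand obtained by evaluating $(f,B,G)$ at
$x=X(s)$ and $v=u(s)$. A solution to \eqref{eq:state} is a process
$X\in\bL^2$ with $X=x_0+\cI F(X,u)$.

\begin{prop}
  \label{prop:WP}
  Let $u$ be admissible, $p\in\{2,4\}$, and $h\in\bL^p$. The equation
  $X^h=x_0+h+\cI F(X^h,u)$ has a unique solution in $\bL^p$. Setting
  $X:=X^0$, the same holds for the linear equation
  $y=h+\cI(DF(X,u)y)$.
\end{prop}
\begin{proof}
  The integrand $F(\xi,u)$ is dominated by $1+\norm{\xi}+\abs{u}$, the
  integrand $F(\xi,u)-F(\xi',u)$ by $\norm{\xi-\xi'}$, and $DF(X,u)y$
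  by $\norm{y}$. By \eqref{eq:contr}, both equations are fixed point
  problems for strict contractions of $\bL^p$.
\end{proof}

In the rest of the paper $u$ is a fixed admissible control, not
necessarily optimal, and $X\in\bL^4$ is its state. We abbreviate
$F(\xi):=F(\xi,u)$ and, in the notation of the proposition, set
\[
  \Psi(h) := X^h-X, \qquad \cY h := y.
\]
By uniqueness, these maps do not depend on $p$. By \eqref{eq:contr},
$\cY$ is a bounded linear operator on $\bL^2$ and on $\bL^4$.

\begin{lemma}
  \label{lm:Lip}
  For all countable families $\mathbf h$, $\mathbf h'$ in $\bL^4$ with
  the same index set,
  \[
    [(\Psi(h_j)-\Psi(h'_j))_j]\lesssim[\mathbf h-\mathbf h'], \qquad
    [(\cY h_j)_j]\lesssim[\mathbf h].
  \]
\end{lemma}
\begin{proof}
  By monotone convergence we may assume that there are $N<\infty$
  indices. Set $\xi_j:=\Psi(h_j)-\Psi(h_j')$. The $H^N$-valued
  integrand $(F(X^{h_j})-F(X^{h'_j}))_j$ is dominated by
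  $(\sum_j\norm{\xi_j}^2)^{1/2}$. Hence \eqref{eq:contr}, with
  $E=H^N$, gives
  $[(\xi_j)_j]\leq[\mathbf h-\mathbf h']+2^{-1/4}[(\xi_j)_j]$. The
  argument for $\cY$ is the same.
\end{proof}

\begin{lemma}
  \label{lm:loc}
  Let $\tau$ be a stopping time, and let $h\in\bL^2$ vanish on
  $[0,\tau]$. Then $\Psi(h)$ and $\cY h$ vanish on $[0,\tau]$.
  Moreover,
  \[
    \Psi(1_\Gamma h)=1_\Gamma\Psi(h), \qquad \cY(\chi h)=\chi\,\cY h
  \]
  for every $\Gamma\in\cF_\tau$ and every real $\cF_\tau$-measurable
  $\chi$ such that $\chi h\in\bL^2$.
\end{lemma}
\begin{proof}
  Set $\xi:=\Psi(h)$ and $\Phi:=F(X+\xi)-F(X)$. On $\{t\leq\tau\}$ one
  has $\xi(t)=\cI(1_{[0,\tau]}\Phi)(t)$. Thus \eqref{eq:contr} gives
  $\norm{1_{[0,\tau]}\xi}_2\leq2^{-1/2}\norm{1_{[0,\tau]}\xi}_2$, and
  $\xi$ vanishes on $[0,\tau]$. It follows that $\Phi$ vanishes for
  $s\leq\tau$, so $1_\Gamma$ can be moved inside the integrals:
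  \[
    1_\Gamma\xi = 1_\Gamma h+\cI\bigl(F(X+1_\Gamma\xi)-F(X)\bigr).
  \]
  Uniqueness gives the claim for $\Psi$. The same argument applies to
  $\cY$ if $\chi$ is bounded, and the general case follows by
  truncation.
\end{proof}

\section{Differentiability with respect to the initial datum}
\label{sec:diff}
We first show that the solution map, with values in $\bL^2$, is
Fr\'echet differentiable along $\bL^4$. The decomposition in the proof
is that of \cite[Lemma~4.2]{MS}.

\begin{lemma}
  \label{lm:Fr}
  One has $\norm{\Psi(h)-\cY h}_2\lesssim\norm{h}_4^2$ for all
  $h\in\bL^4$.
\end{lemma}
\begin{proof}
  With $y:=\cY h$,
  \[
    \Psi(h)-y = \cI\bigl(F(X+\Psi(h))-F(X+y)\bigr)
    + \cI\bigl(F(X+y)-F(X)-DF(X)y\bigr).
  \]
  The two integrands are dominated by $\norm{\Psi(h)-y}$ and
  $\norm{y}^2$, respectively. By \eqref{eq:contr},
  $\norm{\Psi(h)-y}_2\leq2^{-1/2}(\norm{\Psi(h)-y}_2+\norm{y}_4^2)$.
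\end{proof}

Let $\cJ(h)$ be the cost \eqref{eq:cost} with $X^h$ in place of $X$
and with the control $u$ unchanged, so that $\cJ(0)=J(u)$. By the
Riesz theorem there is a unique $\pi\in\bL^2$ such that, for all
$h\in\bL^2$,
\begin{equation}
  \label{eq:pi}
  \ip{\pi}{h}_{\bL^2} = \E\biggl(
  \int_0^TD\ell(s,X(s),u(s))\,\cY h(s)\,ds + D\varphi(X(T))\,\cY h(T)
  \biggr).
\end{equation}
The \emph{adjoint integrand} $(\mathsf p,\mathsf q,\mathsf r)$ is
defined as follows. The map $\mathsf p(t,s)$ is the conditional
expectation of $1_{\{s<t\}}\pi(t)$ given $\cB\otimes\cP$, under the
finite measure $\lambda(dt)\otimes\P\otimes ds$. By the It\^o
isometry, $(\beta,\gamma)\mapsto\ip{\pi}{\cI(0,\beta,\gamma)}_{\bL^2}$
is a bounded functional on the Hilbert space of pairs with
\[
  \E\iint\Bigl(\norm{\beta}^2+\int_Z\norm{\gamma}^2\,dm\Bigr)
  \,ds\,\lambda(dt)<\infty,
\]
and $(\mathsf q,\mathsf r)$ is the pair that represents it. For an
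integrand $\Phi=(\alpha,\beta,\gamma)$ set
\[
  \Phi^\sharp(s) := \int_{(s,T]}\Bigl(\ip{\mathsf p}{\alpha}
  + \ip{\mathsf q}{\beta} + \int_Z\ip{\mathsf r}{\gamma}\,dm\Bigr)(t,s)
  \,\lambda(dt).
\]
The \emph{Hamiltonian} is
\[
  \cH(s,x,v) := \ell(s,x,v)+F(x,v)^\sharp(s), \qquad x\in H,\ v\in U.
\]
To treat running and terminal terms together, set
$\Lambda(t,x):=\cH(t,x,u(t))/w(t)$ for $t<T$, and
$\Lambda(T,x):=\varphi(x)$.

\begin{lemma}
  \label{lm:H}
  There is a process $\theta\geq0$, with $\norm{\theta}_2<\infty$, for
  which the following holds.
  \begin{itemize}
  \item[\emph{(i)}] If $\Phi$ is dominated by $a$ and
    $\norm{a}_2<\infty$, then $\abs{\Phi^\sharp}\leq w\theta a$ and
    \[
      \ip{\pi}{\cI\Phi}_{\bL^2}=\E\int_0^T\Phi^\sharp(s)\,ds.
    \]
  \item[\emph{(ii)}] Outside a $\P\otimes\lambda$-null set,
    $\Lambda(t,\cdot)$ is twice Fr\'echet differentiable and
    $\sup_x\norm{D^2\Lambda(t,x)}\leq\theta(t)$.
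  \end{itemize}
\end{lemma}
\begin{proof}
  With the kernels evaluated at $t-s$, let
  \[
    \Theta(s) := \int_{(s,T]}\Bigl(k_0\norm{\mathsf p}
    + k_1\norm{\mathsf q} + k_2\int_Zg\norm{\mathsf r}\,dm\Bigr)
    \,\lambda(dt).
  \]
  Since $k_0$, $k_1^2$ and $k_2^2$ are bounded by $k$, the
  Cauchy--Schwarz inequality and \eqref{eq:w} give
  \[
    \frac{\Theta(s)^2}{w(s)} \lesssim \int_{(s,T]}\Bigl(
    k_0\norm{\mathsf p}^2+\norm{\mathsf q}^2
    +\int_Z\norm{\mathsf r}^2\,dm\Bigr)\,\lambda(dt).
  \]
  The right-hand side is $\P\otimes ds$-integrable. For $\mathsf q$
  and $\mathsf r$ this holds by construction. For $\mathsf p$, the
  conditional Jensen inequality bounds the integral by
  $\norm{k_0}_{L^1}\norm{\pi}_2^2$. Hence $\theta:=(C_0+\Theta)/w$ on
  $[0,T)$, with $\theta(T):=C_0$, satisfies $\norm{\theta}_2<\infty$.

  The bound in (i) is now clear. By \eqref{eq:w}, the pair
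  $(\beta,\gamma)$ is square integrable and
  $\norm{\pi(t)}\norm{\alpha(t,s)}$ is integrable, so the identity in
  (i) follows from the definition of
  $(\mathsf p,\mathsf q,\mathsf r)$. Wherever $\Theta(s)<\infty$, (A2)
  and dominated convergence allow us to differentiate
  $F(x,v)^\sharp(s)$ twice under the integral sign. This gives (ii).
\end{proof}

For $\xi\in H$ let
$\varrho(t,\xi):=\Lambda(t,X(t)+\xi)-\Lambda(t,X(t))-D\Lambda(t,X(t))\xi$.
Define the random variables
\begin{equation}
  \label{eq:RQ}
  R(h) := \int\varrho\bigl(t,\Psi(h)(t)\bigr)\,\lambda(dt), \qquad
  Q(h,h') := \int D^2\Lambda(t,X(t))\bigl(\cY h(t),\cY h'(t)\bigr)
  \,\lambda(dt)
\end{equation}
whenever the integrals converge absolutely, and set $Q(h):=Q(h,h)$.
They belong to $L^1(\Omega)$ if $h,h'\in\bL^4$, by H\"older's
inequality. Since $\varrho(t,0)=0$, Lemma~\ref{lm:loc} implies
\begin{equation}
  \label{eq:Rloc}
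  R(1_\Gamma h)=1_\Gamma R(h) \qquad
  \text{if $h\in\bL^4$ vanishes on $[0,\tau]$ and $\Gamma\in\cF_\tau$.}
\end{equation}

\begin{thm}
  \label{thm:exp}
  \begin{itemize}
  \item[\emph{(i)}] For every $h\in\bL^4$ one has
    $\cJ(h)-\cJ(0)=\ip{\pi}{h}_{\bL^2}+\E R(h)$.
  \item[\emph{(ii)}] As $\norm{h}_4\to0$, one has
    $\E\abs{R(h)-\frac12Q(h)}=o(\norm{h}_4^2)$.
  \item[\emph{(iii)}] For all countable families $\mathbf h$,
    $\mathbf h'$ in $\bL^4$ and all $\Gamma\in\cF$,
    \[
      \E1_\Gamma\sum_j\abs{R(h_j)-R(h'_j)} \lesssim
      \norm{1_\Gamma\theta}_2\,\bigl([\mathbf h]+[\mathbf h']\bigr)\,
      [\mathbf h-\mathbf h'].
    \]
    The same estimate holds with $Q$ in place of $R$.
  \end{itemize}
\end{thm}
\begin{proof}
  (i) Set $\xi:=\Psi(h)$ and $\Phi:=F(X+\xi)-F(X)-DF(X)\xi$, which is
  dominated by $2\norm{\xi}$. Then $\xi=\cY(h+\cI\Phi)$. By
  \eqref{eq:pi} and Lemma~\ref{lm:H}(i),
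  \[
    \E\biggl(\int_0^TD\ell(s,X,u)\xi\,ds+D\varphi(X(T))\xi(T)\biggr)
    = \ip{\pi}{h}_{\bL^2}+\E\int_0^T\Phi^\sharp\,ds.
  \]
  Adding the expected first-order Taylor remainders of $\int\ell\,ds$
  and of $\varphi$ to both sides gives the claim.

  (iii) By Lemma~\ref{lm:H}(ii),
  \begin{equation}
    \label{eq:rho}
    \abs{\varrho(t,\xi)-\varrho(t,\xi')} \leq
    \theta(t)\bigl(\norm{\xi}+\norm{\xi'}\bigr)\norm{\xi-\xi'},
  \end{equation}
  and the quadratic form $D^2\Lambda(t,X(t))$ satisfies the same
  bound. Apply the Cauchy--Schwarz inequality in $j$, then H\"older's
  inequality with exponents $2,4,4$, and finally Lemma~\ref{lm:Lip}.

  (ii) We adapt the proof of \cite[Theorem~5.1]{MS}. For $r>0$ let
  \[
    \theta_r(t) := \sup_{0<\norm{\xi}\leq r}\norm{\xi}^{-2}
    \abs[\big]{\varrho(t,\xi)-\tfrac12D^2\Lambda(t,X(t))(\xi,\xi)}.
  \]
  This is measurable because $H$ is separable. Moreover,
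  $\theta_r\leq\theta$, and $\theta_r\to0$ a.e.\ as $r\to0$ by
  Taylor's formula. Hence $\norm{\theta_r}_2\to0$.

  Let $\norm{h}_4\leq1$, $\eps>0$, $y:=\cY h$, and
  $y_\eps:=\Psi(\eps h)/\eps$. Then
  $\norm{y}_4+\norm{y_\eps}_4\lesssim1$ by Lemma~\ref{lm:Lip}, and
  $\norm{y_\eps-y}_2\lesssim\eps$ by Lemma~\ref{lm:Fr}. For any $M>0$,
  \eqref{eq:rho} gives
  \[
    \abs[\big]{\eps^{-2}R(\eps h)-\tfrac12Q(h)} \leq
    \int\theta\bigl(\norm{y}+\norm{y_\eps}\bigr)\norm{y_\eps-y}\,d\lambda
    + \int\bigl(\theta_{\eps M}+\theta1_{\{\norm{y}>M\}}\bigr)
    \norm{y}^2\,d\lambda.
  \]
  We split the first integral according to whether $\theta\leq M$ or
  not, and take expectations. This yields
  \[
    \E\abs[\big]{\eps^{-2}R(\eps h)-\tfrac12Q(h)} \lesssim
    M\eps + \norm{\theta_{\eps M}}_2
    + \norm{\theta1_{\{\theta>M\}}}_2
    + \norm{\theta1_{\{\norm{y}>M\}}}_2.
  \]
  By Markov's inequality, the $\P\otimes\lambda$-measure of
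  $\{\norm{y}>M\}$ is $\lesssim M^{-4}$. As $\theta^2$ is integrable,
  the last two terms tend to zero as $M\to\infty$, uniformly in $h$.
  Letting first $\eps\to0$ and then $M\to\infty$ completes the proof.
\end{proof}

\section{Sums of remainders over a partition}
\label{sec:sum}
Let $(\beta,\gamma)\in\bV$, and recall the families
\eqref{eq:fam}. We are going to find the limit of $\sum_jR(h^n_j)$. It
involves $Q$ in the directions $\beta(\cdot,s)e_l$, which belong to
$\bL^2$ for a.e.\ $s$, but need not belong to $\bL^4$ for any $s$. The
next lemma shows that this causes no harm.

\begin{lemma}
  \label{lm:L}
  The expression $Q_\beta(s):=\sum_lQ(\beta(\cdot,s)e_l)$ converges
  absolutely $\P\otimes ds$-a.e.\ and defines an element of
  $L^1(\P\otimes ds)$. Moreover, $\E\sum_i\abs{R(\gamma_i)}<\infty$,
  and
  \[
    \Sigma(\beta,\gamma) := \frac12\int_0^TQ_\beta(s)\,ds
    + \sum_iR(\gamma_i)
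  \]
  is a continuous map from $\bV$ to $L^1(\Omega)$.
\end{lemma}
\begin{proof}
  The map $s\mapsto\beta(\cdot,s)e_l$ belongs to $L^2(0,T;\bL^2)$.
  Hence so does $s\mapsto y_l(\cdot,s):=\cY(\beta(\cdot,s)e_l)$, which
  therefore has a jointly measurable version. Since $\cY$ commutes
  with Bochner integrals,
  $\cY\beta_{il}=\int y_l(\cdot,s)\chi_i(s)\,ds$. Parseval's identity
  and Lemmas~\ref{lm:Lip} and \ref{lm:sq} give
  \[
    \E\int\theta\sum_l\int_0^T\norm{y_l(\cdot,s)}^2\,ds\,d\lambda
    = \E\int\theta\sum_{i,l}\norm{\cY\beta_{il}}^2\,d\lambda
    \lesssim \norm{\theta}_2\norm{(\beta,\gamma)}_{\bV}^2.
  \]
  This proves the first claim. A second use of Parseval's identity
  gives $\int_0^TQ_\beta\,ds=\sum_{i,l}Q(\beta_{il})$. The families
  $(\beta_{il})$ and $(\gamma_i)$ depend linearly on $(\beta,\gamma)$,
  so the remaining claims follow from Theorem~\ref{thm:exp}(iii) and
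  Lemma~\ref{lm:sq}.
\end{proof}

\begin{thm}
  \label{thm:sum}
  For every $(\beta,\gamma)\in\bV$, one has
  $\sum_jR(h^n_j)\to\Sigma(\beta,\gamma)$ in $L^1(\Omega)$ as
  $n\to\infty$.
\end{thm}
\begin{proof}
  By Theorem~\ref{thm:exp}(iii) and Lemma~\ref{lm:sq}, the maps
  $(\beta,\gamma)\mapsto\sum_jR(h^n_j)$ from $\bV$ to $L^1(\Omega)$
  are Lipschitz continuous on bounded sets, uniformly in $n$. By
  Lemmas~\ref{lm:L} and \ref{lm:dense}, we may thus assume that
  $(\beta,\gamma)$ is elementary. For $n\geq n_0$, both sides are
  additive over the intervals of generation $n_0$; for the jump part
  of $\Sigma$ this follows from \eqref{eq:Rloc}. Hence we may also
  assume that $(\beta,\gamma)$ is given by \eqref{eq:elem} on a single
  interval $(s_0,s_1]$ and is zero for all other $s$.

  From now on $j$ ranges over the indices with
  $I^n_j\subseteq(s_0,s_1]$, and the index $n$ is mostly omitted. Let
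  $\Delta_j^l$ be the increment of $W^l$ over $I_j$, and set
  \[
    A:=\bigcup_{l\leq L}A_l, \qquad N_j:=\mu(I_j\times A), \qquad
    N:=\sum_jN_j, \qquad h^W_j:=\sum_{l\leq L}\Delta^l_j\eta_l.
  \]
  Note that $N$ does not depend on $n$, and that
  \[
    h_j = h^W_j + \sum_i1_{\{\tau_i\in I_j\}}\gamma_i
    - \eps_n\sum_{l\leq L}m(A_l)\zeta_l.
  \]
  All these processes vanish on $[0,s_1]$, and $\gamma_i$ vanishes
  outside the event
  $\Gamma_i:=\{(\tau_i,z_i)\in(s_0,s_1]\times A\}$.

  We first separate the intervals that contain a jump from the others.
  Let $\Gamma_{ij}:=\{N_j=1,\ (\tau_i,z_i)\in I_j\times A\}$ and
  \[
    \hat h_j := 1_{\{N_j=0\}}h^W_j+\sum_i1_{\Gamma_{ij}}\gamma_i.
  \]
  Since $\eta_l$ and $\zeta_l$ are bounded, one has, uniformly in $t$,
  \[
    \sum_j\norm{h_j-\hat h_j}^2+\sum_j1_{\{N_j\geq1\}}\norm{h^W_j}^2
    \lesssim N\max_{j,\,l\leq L}\abs{\Delta^l_j}^2
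    + N^21_{\{\max_jN_j\geq2\}} + \eps_n.
  \]
  The right-hand side tends to zero almost surely, because the $W^l$
  are continuous and the finitely many atoms in $(s_0,s_1]\times A$
  occur at distinct times. It also tends to zero in $L^2(\Omega)$, by
  dominated convergence. Theorem~\ref{thm:exp}(iii) therefore gives
  \[
    \E\sum_j\abs{R(h_j)-R(\hat h_j)}\to0, \qquad
    \E\sum_j\abs{R(1_{\{N_j=0\}}h^W_j)-R(h^W_j)}\to0.
  \]
  For fixed $j$, the events $\{N_j=0\}$, $\{N_j\geq2\}$ and
  $(\Gamma_{ij})_i$ belong to $\cF_{s_1}$ and form a partition of
  $\Omega$. Thus \eqref{eq:Rloc} yields
  \[
    \sum_jR(\hat h_j) = \sum_jR(1_{\{N_j=0\}}h^W_j)
    + \sum_i\Bigl(\sum_j1_{\Gamma_{ij}}\Bigr)R(\gamma_i).
  \]
  The factor $\sum_j1_{\Gamma_{ij}}$ is at most one and tends to
  $1_{\Gamma_i}$ almost surely. Moreover,
  $1_{\Gamma_i}R(\gamma_i)=R(\gamma_i)$ by \eqref{eq:Rloc}. By
  Lemma~\ref{lm:L} and dominated convergence, the last sum tends to
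  $\sum_iR(\gamma_i)$ in $L^1(\Omega)$.

  It remains to treat $\sum_jR(h^W_j)$. This sum has at most
  $T/\eps_n$ terms, and $\norm{h^W_j}_4^2\lesssim\eps_n$. Hence
  Theorem~\ref{thm:exp}(ii) gives
  $\E\sum_j\abs{R(h^W_j)-\frac12Q(h^W_j)}\to0$. The increments
  $\Delta^l_j$ are $\cF_{s_1}$-measurable, so Lemma~\ref{lm:loc} gives
  \[
    \sum_jQ(h^W_j) = \sum_{l,l'\leq L}
    \Bigl(\sum_j\Delta^l_j\Delta^{l'}_j\Bigr)Q(\eta_l,\eta_{l'})
    \longrightarrow (s_1-s_0)\sum_{l\leq L}Q(\eta_l)
    = \int_0^TQ_\beta(s)\,ds
  \]
  in probability. Finally, Theorem~\ref{thm:exp}(iii), with
  $\mathbf h'=0$, and Lemma~\ref{lm:sq} show that
  $\E1_\Gamma\sum_j\abs{Q(h^W_j)}\lesssim\norm{1_\Gamma\theta}_2$ for
  all $\Gamma\in\cF$. The sums are thus uniformly integrable, and the
  convergence holds in $L^1(\Omega)$.
\end{proof}

\section{The maximum principle}
\label{sec:MP}
Let $v$ be a second admissible control, for instance a constant one.
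Set
\[
  \delta F(\xi):=F(\xi,v)-F(\xi,u), \qquad
  \delta\cH(s,x):=\cH(s,x,v(s))-\cH(s,x,u(s)),
\]
and define $\delta\ell$ in the same way. The integrand
$(\delta f,\delta B,\delta G):=\delta F(X)$ is dominated by
\[
  a:=2+2\norm{X}+\abs{u}+\abs{v},
\]
and $\norm{a}_4<\infty$. In particular, $(\delta B,\delta G)\in\bV$.
We define $\cQ^v$ and $\cN^v$ as the predictable processes in
$L^1(\P\otimes ds)$ such that, for all $\Gamma\in\cP$,
\begin{align}
  \label{eq:Qv}
  \E\int_0^T1_\Gamma(s)\cQ^v(s)\,ds
  &= \E\int_0^T1_\Gamma(s)\sum_lQ\bigl(\delta B(\cdot,s)e_l\bigr)\,ds,\\
  \label{eq:Nv}
  \E\int_0^T1_\Gamma(s)\cN^v(s)\,ds
  &= \E\sum_i1_\Gamma(\tau_i)\,R\bigl(\delta G(\cdot,\tau_i,z_i)\bigr).
\end{align}
They exist and are unique by the Radon--Nikodym theorem. In fact, by
Lemma~\ref{lm:L} both right-hand sides are finite signed measures on
$\cP$. The second one vanishes on $\P\otimes ds$-null sets because
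$\E\sum_i1_\Gamma(\tau_i)=\E\iint1_\Gamma\,dm\,ds$.

\begin{thm}
  \label{thm:main}
  Assume \emph{(A0)--(A3)}, and let $u$, $v$ be admissible controls.
  Let $u^n_j$ be the control equal to $v$ on $I^n_j$ and to $u$
  elsewhere. Then
  \begin{equation}
    \label{eq:lim}
    \lim_{n\to\infty}\sum_{j=1}^{2^n}\bigl(J(u^n_j)-J(u)\bigr)
    = \E\int_0^T\Bigl(\delta\cH(s,X(s))+\tfrac12\cQ^v(s)+\cN^v(s)\Bigr)ds.
  \end{equation}
  If $u$ minimizes $J$ over the admissible controls, then, for every
  admissible $v$,
  \begin{equation}
    \label{eq:MP}
    \cH(s,X(s),v(s))-\cH(s,X(s),u(s))+\tfrac12\cQ^v(s)+\cN^v(s)\geq0
    \qquad \P\otimes ds\text{-a.e.}
  \end{equation}
\end{thm}
\begin{proof}
  We again omit the index $n$. Let $X_j\in\bL^4$ be the state
  associated to $u_j$, and set
  $\tilde h_j:=\cI(1_{I_j}\delta F(X_j))\in\bL^4$. Then
  $X_j=x_0+\tilde h_j+\cI F(X_j,u)$, that is,
  $X_j=X+\Psi(\tilde h_j)$. It follows that
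  \[
    J(u_j)=\cJ(\tilde h_j)+\E\int_{I_j}\delta\ell(s,X_j(s))\,ds.
  \]
  Set $\xi_n:=\sum_j1_{I_j}(X_j-X)$. Theorem~\ref{thm:exp}(i) and
  Lemma~\ref{lm:H}(i) give the exact identity
  \begin{equation}
    \label{eq:exact}
    \sum_j\bigl(J(u_j)-J(u)\bigr)
    = \E\int_0^T\delta\cH\bigl(s,X(s)+\xi_n(s)\bigr)\,ds
    + \E\sum_jR(\tilde h_j).
  \end{equation}

  We claim that $\norm{\xi_n}_4\to0$. By Lemma~\ref{lm:loc}, $X_j=X$
  up to the left endpoint of $I_j$. For $t\in I_j$ we thus have
  \[
    \xi_n(t)=\cI\bigl(1_{I_j}(F(X+\xi_n,v)-F(X,u))\bigr)(t),
  \]
  and this integrand is dominated by $1_{I_j}(\norm{\xi_n}+a)$.
  Integrating \eqref{eq:dom} with respect to $\lambda$, we get
  \[
    \norm{\xi_n}_4^4 \leq
    \int_0^Tw_n(s)\E\bigl(\norm{\xi_n(s)}+a(s)\bigr)^4\,ds, \qquad
    w_n(s):=\int_{(s,(s+\eps_n)\wedge T]}k(t-s)\,\lambda(dt).
  \]
  By \eqref{eq:w}, one has $w_n\leq w/2$, and $w_n\to0$ a.e.
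  Minkowski's inequality and dominated convergence then give
  \[
    (1-2^{-1/4})\norm{\xi_n}_4 \leq
    \Bigl(\int_0^Tw_n(s)\E a(s)^4\,ds\Bigr)^{1/4}\longrightarrow0,
  \]
  which proves the claim.

  By (A2), (A3) and Lemma~\ref{lm:H}(i),
  \[
    \abs{\delta\cH(\cdot,X+\xi_n)-\delta\cH(\cdot,X)} \lesssim
    \bigl(w\theta+a+\norm{\xi_n}\bigr)\norm{\xi_n}.
  \]
  Since $w\geq1$, the $\P\otimes ds$-integral of the right-hand side
  is at most
  $(\norm{\theta}_2+\norm{a}_2+\norm{\xi_n}_2)\norm{\xi_n}_2$. Hence
  the first term on the right of \eqref{eq:exact} tends to
  $\E\int_0^T\delta\cH(s,X(s))\,ds$.

  For the second term, let $h_j:=\cI(1_{I_j}(0,\delta B,\delta G))$,
  so that
  \[
    \tilde h_j-h_j
    = \cI\bigl(1_{I_j}(\delta F(X+\xi_n)-\delta F(X))\bigr) + d_j,
    \qquad d_j:=\int_{I_j}\delta f(\cdot,s)\,ds.
  \]
  The first summands are the components of the integral of an
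  $H^{2^n}$-valued integrand dominated by $2\norm{\xi_n}$. To estimate
  the $d_j$, let $\kappa_n$ be the supremum of $\int_Ik_0$ over
  intervals $I\subseteq(0,T)$ of length at most $\eps_n$. Then
  $\kappa_n\to0$, and the Cauchy--Schwarz inequality gives
  \[
    \Bigl(\sum_j\norm{d_j(t)}^2\Bigr)^2
    \leq \kappa_n^2\Bigl(\int_0^tk_0(t-s)a(s)^2\,ds\Bigr)^2
    \lesssim \kappa_n^2\int_0^tk_0(t-s)a(s)^4\,ds.
  \]
  By \eqref{eq:contr} and \eqref{eq:w}, it follows that
  \[
    [(\tilde h_j-h_j)_j]\lesssim\norm{\xi_n}_4+\kappa_n^{1/2}\norm{a}_4
    \longrightarrow0.
  \]
  As $[(h_j)_j]$ is bounded by Lemma~\ref{lm:sq},
  Theorem~\ref{thm:exp}(iii) allows us to replace $\tilde h_j$ with
  $h_j$ in \eqref{eq:exact}. By Theorem~\ref{thm:sum}, the second term
  therefore tends to
  \[
    \E\Sigma(\delta B,\delta G)
    =\E\int_0^T\bigl(\tfrac12\cQ^v+\cN^v\bigr)\,ds.
  \]
  This proves \eqref{eq:lim}.

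  Now let $u$ be optimal. Then the right-hand side of \eqref{eq:lim}
  is non-negative for every admissible $v$. Given $\Gamma\in\cP$, we
  apply this to the admissible control that equals $v$ on $\Gamma$ and
  $u$ elsewhere. The effect is to multiply $\delta\cH$, $\delta B$ and
  $\delta G$ by $1_\Gamma(s)$. The variable $1_\Gamma(s)$ is
  $\cF_s$-measurable, and $1_\Gamma(\tau_i)$ is
  $\cF_{\tau_i}$-measurable. By Lemma~\ref{lm:loc} and
  \eqref{eq:Rloc}, these indicators can be taken out of $Q$ and $R$.
  In view of \eqref{eq:Qv} and \eqref{eq:Nv}, we obtain
  \[
    \E\int_0^T1_\Gamma(s)\Bigl(\delta\cH(s,X(s))+\tfrac12\cQ^v(s)
    +\cN^v(s)\Bigr)ds\geq0 \qquad \forall\,\Gamma\in\cP.
  \]
  The expression in parentheses is predictable, so \eqref{eq:MP}
  follows.
\end{proof}

The following remarks relate \eqref{eq:MP} to more familiar objects.

\begin{rmk}
  Taking $h=y-\cI(DF(X)y)$ in \eqref{eq:pi}, with $y\in\bL^2$
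  arbitrary, gives
  \[
    w(s)\pi(s)=D\cH(s,X(s),u(s)) \quad (s<T), \qquad
    \pi(T)=\E\bigl(D\varphi(X(T))\,\big|\,\cF_{T-}\bigr).
  \]
  This is a backward stochastic Volterra equation of the type used in
  \cite{Yong}. The weight $w$ is only a normalization, since $\cH$
  depends on $\pi$ through the measure $\pi(t)\lambda(dt)$.

  Suppose that $(f,B,G)=S(t-s)(f_0,B_0,G_0)$, where $S$ is a strongly
  continuous semigroup and $f_0$, $B_0$, $G_0$ do not depend on $t$.
  Then $\cH$ is the usual Hamiltonian, with first-order adjoint
  process $\int_{(s,T]}S(t-s)^*\mathsf p(t,s)\,\lambda(dt)$. Moreover,
  \[
    \cQ^v=\operatorname{Tr}(\delta B_0^*P\,\delta B_0), \qquad
    \ip{P(s)x}{x}:=\E\bigl(Q(1_{(s,T]}S(\cdot-s)x)\,\big|\,\cF_s\bigr),
  \]
  which is the representation of the second-order adjoint process used
  in \cite{DM,FHT}. If $G$ does not depend on the control, then
  $\cN^v=0$, and \eqref{eq:MP} takes the form of Peng's condition.
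\end{rmk}

\begin{rmk}
  Let $\gamma_i:=\delta G(\cdot,\tau_i,z_i)$. The process
  $X+\Psi(\gamma_i)$ is the state obtained by using $v$ at the single
  jump $\tau_i$ and $u$ at all other times. Apply
  Theorem~\ref{thm:exp}(i) to $1_\Gamma\gamma_i$, with
  $\Gamma\in\cF_{\tau_i}$. It shows that
  $\E(R(\gamma_i)\,|\,\cF_{\tau_i})$ is the resulting change in the
  conditional expected cost, minus its linear part. The process
  $\cN^v$ is the predictable rate at which these quantities accrue.
  Replacing $R$ with $\frac12Q$ in \eqref{eq:Nv} leads to
  \eqref{eq:TL}. This replacement is exact if the coefficients are
  affine and the costs are quadratic in $x$, but not in general.
\end{rmk}

\begin{example}
  \label{ex:TL}
  Condition \eqref{eq:TL} can fail for a scalar linear equation with
  smooth costs and a compact convex control set. Let $H=\mathbb R$,
  and let $Z$ be a single point of mass one, so that $\mu$ is the jump
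  measure of a standard Poisson process $(N_t)$. Take
  \[
    U=[0,5], \qquad x_0=0, \qquad f=G=v \ \ (s<t), \qquad B=0, \qquad
    \ell=2v, \qquad \varphi(x)=\cos x.
  \]
  Assumptions (A0)--(A3) hold with constant kernels. For any control
  $u$ one has $X(T)=\int_{(0,T)}u\,dN\geq0$, and, by predictability,
  $\E X(T)=\E\int_0^Tu\,ds$. Since $\cos x\geq1-x$ for $x\geq0$,
  \[
    J(u)\geq1+\E\int_0^Tu(s)\,ds, \qquad J(0)=1.
  \]
  Thus $u=0$ is the unique optimal control, up to null sets, and its
  state is $X=0$.

  The maps $f$, $B$, $G$ and $\ell$ do not depend on $x$, while
  $\varphi'(0)=0$ and $\varphi''(0)=-1$. Hence the first-order adjoint
  processes vanish, $\cH=2v$, $P=-1$, and $\Pi=0$. Condition  \eqref{eq:TL} reads
  \[
    2v-\tfrac12v^2\geq0,
  \]
  which is false for $4<v\leq5$. On the other hand, $\Psi(h)=h$ and
  $R(h)=\cos h(T)-1$, so that $\cQ^v=0$ and $\cN^v=\cos v-1$.
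  Condition \eqref{eq:MP} reads $2v+\cos v-1\geq0$, which is true for
  every $v\in U$.
\end{example}

\begin{thebibliography}{99}
\small
\bibitem{DE} M.~H.~A. Davis and R.~J. Elliott, \emph{Optimal control
    of a jump process}, Z. Wahrsch. Verw. Gebiete \textbf{40} (1977),
  183--202.

\bibitem{DM} K.~Du and Q.~Meng, \emph{A maximum principle for optimal
    control of stochastic evolution equations}, SIAM J. Control
  Optim. \textbf{51} (2013), 4343--4362.

\bibitem{FHT} M.~Fuhrman, Y.~Hu, and G.~Tessitore, \emph{Stochastic
    maximum principle for optimal control of SPDEs}, Appl. Math.
  Optim. \textbf{68} (2013), 181--217.

\bibitem{GP} I.~Gasteratos and A.~Pannier, \emph{Kolmogorov equations
    for stochastic Volterra processes with singular kernels},
  arXiv:2509.21608.

\bibitem{Ham} Y.~Hamaguchi, \emph{Global maximum principle for optimal
    control of stochastic Volterra equations with singular kernels: an
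    infinite dimensional approach}, J. Differential Equations (2025).

\bibitem{Jacod} J.~Jacod, \emph{Asymptotic properties of realized
    power variations and related functionals of semimartingales},
  Stochastic Process. Appl. \textbf{118} (2008), 517--559.

\bibitem{LZ} Q.~L\"u and X.~Zhang, \emph{General Pontryagin-type
    stochastic maximum principle and backward stochastic evolution
    equations in infinite dimensions}, Springer, 2014.

\bibitem{MR} C.~Marinelli and M.~R\"ockner, \emph{On maximal
    inequalities for purely discontinuous martingales in infinite
    dimensions}, S\'eminaire de Probabilit\'es XLVI, Lecture Notes in
  Math. 2123, Springer, 2014, 293--315.

\bibitem{MS} C.~Marinelli and L.~Scarpa, \emph{Fr\'echet
    differentiability of mild solutions to SPDEs with respect to the
    initial datum}, J. Evol. Equ. \textbf{20} (2020), 1093--1130.

\bibitem{MY} L.~Mou and J.~Yong, \emph{A variational formula for
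    stochastic controls and some applications}, Pure Appl. Math. Q.
  \textbf{3} (2007), 539--567.

\bibitem{Peng} S.~Peng, \emph{A general stochastic maximum principle
    for optimal control problems}, SIAM J. Control Optim. \textbf{28}
  (1990), 966--979.

\bibitem{STW} Y.~Song, S.~Tang, and Z.~Wu, \emph{The maximum principle
    for progressive optimal stochastic control problems with random
    jumps}, SIAM J. Control Optim. \textbf{58} (2020), 2171--2187.

\bibitem{TL} S.~Tang and X.~Li, \emph{Necessary conditions for optimal
    control of stochastic systems with random jumps}, SIAM J. Control
  Optim. \textbf{32} (1994), 1447--1475.

\bibitem{Wang} T.~Wang, \emph{Necessary conditions of Pontryagin's
    type for general controlled stochastic Volterra integral
    equations}, ESAIM Control Optim. Calc. Var. \textbf{26} (2020).

\bibitem{WY} T.~Wang and J.~Yong, \emph{Spike variations for
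    stochastic Volterra integral equations}, SIAM J. Control Optim.
  \textbf{61} (2023), 3608--3634.

\bibitem{Yong} J.~Yong, \emph{Well-posedness and regularity of
    backward stochastic Volterra integral equations}, Probab. Theory
  Related Fields \textbf{142} (2008), 21--77.
\end{thebibliography}

\end{document}
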